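\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
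\newcommand{\fu}{\mathfrak{u}}

\title{Invariants, cusps, and linearity of graphs of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We give necessary and sufficient conditions for an amalgam of two superrigid lattices to be linear, and do the same for every finite graph of such lattices whose edge groups have infinite index. The answer includes a family of linear amalgams that has no counterpart among doubles.
\end{abstract}

\maketitle

\section{Introduction}

We call a group \emph{linear} if it has a faithful finite-dimensional representation over an integral domain. By a \emph{superrigid lattice} we mean an irreducible lattice $\Gamma$ in a noncompact semisimple real algebraic group $\mathsf G$ that has no compact factors and is not locally isomorphic to any $\mathsf{SO}(n,1)$ or $\mathsf{SU}(n,1)$. This paper is about when a group assembled from superrigid lattices by amalgams and HNN extensions is linear.

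Canary--Stover--Tsouvalas \cite{CST} and Tholozan--Tsouvalas \cite{TT} used superrigidity to show that many such groups are not linear. Building on \cite{TT}, Douba and Tsouvalas \cite[Thm.~1.1]{DT} proved that if $\Lambda<\Gamma$ has infinite index and the double $\Gamma\ast_\Lambda\Gamma$ is linear, then $\Lambda$ is cocompact in its Zariski closure in $\mathsf G$. For separable $\Lambda$, they proved the converse when $\mathsf G$ is absolutely almost simple and the adjoint trace field of $\Gamma$ is not $\Q$ \cite[Thm.~1.5]{DT}. (A subgroup is \emph{separable} if it is closed in the profinite topology.) We allow arbitrary superrigid lattices, possibly in different Lie groups, glued by arbitrary monomorphisms along an arbitrary finite graph.

Call a subgroup $\Lambda<\Gamma$ \emph{anisotropic} if its Zariski closure in $\mathsf G$ is reductive and $\Lambda$ is cocompact in that closure. The lattice $\Gamma$ is arithmetic. If its $\Q$-rank is one, a \emph{cusp subgroup} of $\Gamma$ is the full stabilizer in $\Gamma$ of a proper parabolic $\Q$-subgroup. Lattices of other $\Q$-ranks have, by convention, no cusp subgroups. In a graph of superrigid lattices, the \emph{dimension} of a vertex is that of its Lie group. We say that an edge has
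\begin{itemize}
\item \emph{type A} if its group is anisotropic at both ends;
\item \emph{type B} if its group has finite index in a cusp subgroup at both ends;
\item \emph{type C} if its ends have different dimensions and its group is \emph{equal} to a cusp subgroup at the end of smaller dimension.
\end{itemize}

Suppose that $e$ has type C with smaller end $x$, and that the group of another edge $f$ at $x$ is conjugate, within the vertex group, into that of $e$. We may then slide this end of $f$ to the other end of $e$. This preserves the fundamental group, keeps infinite indices infinite, and moves one end of an edge to a vertex of larger dimension. After finitely many such slides no further one is possible, and we then call the graph \emph{taut}. Tautness is thus a normalization, which does not restrict the groups under study. It is automatic for graphs with one edge, for graphs of cocompact lattices, and for graphs of lattices in a single Lie group.

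\begin{theorem}\label{main}
Let $\pi$ be the fundamental group of a finite connected graph of superrigid lattices in which every edge group has infinite index at both ends. If $\pi$ is linear, then
\begin{enumerate}
\item\label{rep} some representation $\pi\to\GL_n(\C)$ is injective on each vertex group;
\item\label{sep} at each end of each edge, the edge group is the intersection of the vertex group with a separable subgroup of $\pi$;
\item\label{types} every edge has type A, B, or C.
\end{enumerate}
Conversely, if the graph is taut and \eqref{rep}--\eqref{types} hold, then $\pi$ is linear over $\R$.
\end{theorem}

Amalgams over subgroups of finite index are treated in Proposition~\ref{finiteindex}, so that every amalgam of two superrigid lattices is covered. Conditions \eqref{rep} and \eqref{sep} do not follow from \eqref{types}; see \cite[Thm.~1.3]{TT} and the example after \cite[Cor.~1.3]{DT}. Both hold for an amalgam of two subgroups of $\GL_n(\Z)$ along a subgroup that is separable in $\GL_n(\Z)$, so that there \eqref{types} alone decides linearity. Each part of the next corollary contains \cite[Thm.~1.1]{DT}.

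\begin{corollary}\label{cocompact}
\begin{enumerate}[\upshape(a)]
\item If a group $\pi$ as in Theorem~\ref{main} is linear, then every edge group is cocompact in its Zariski closure at both ends.
\item The double of a superrigid lattice along a subgroup $\Lambda$ of infinite index is linear if and only if $\Lambda$ is separable and is either anisotropic or of finite index in a cusp subgroup.
\end{enumerate}
\end{corollary}

Type C cannot occur in a double, and it behaves differently from the other two types.

\begin{corollary}\label{hilbert}
Let $K$ be a number field of degree $d$ with infinitely many units, and let $n\geq 2d$. View $\SL_2(\mathcal O_K)$ as a subgroup of $\SL_n(\Z)$ by restriction of scalars, and let $B$ be its upper triangular subgroup. Then
\[
\SL_2(\mathcal O_K)\ast_B\SL_n(\Z)
\]
is linear. The double $\SL_n(\Z)\ast_B\SL_n(\Z)$ is not linear, and neither is $\SL_2(\mathcal O_K)\ast_{B'}\SL_n(\Z)$ for any proper subgroup $B'<B$ containing a nontrivial unipotent element.
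\end{corollary}

Thus linearity is lost when $B$ is replaced by a proper congruence subgroup, although the amalgam remains residually finite. The corollary also shows why slides are needed: two copies of $\SL_n(\Z)$ attached to $\SL_2(\mathcal O_K)$ along $B$ give a nonlinear group satisfying \eqref{rep}--\eqref{types}.

For anisotropic edge groups, the positive half of our argument needs no assumption on the vertex groups.

\begin{theorem}\label{field}
Let $\pi$ be the fundamental group of a finite connected graph of groups, $k$ a field of characteristic zero, and $\rho:\pi\to\GL_n(k)$ a representation that is injective on vertex groups. Suppose that there is a finite-index normal subgroup $\pi'<\pi$ such that, for every edge group $\Lambda$ and adjacent vertex group $\Gamma$, the Zariski closure $\bH$ of $\rho(\Lambda)$ is reductive and $k$-anisotropic, and $\Gamma\cap\rho^{-1}(\bH)\cap\pi'\Lambda=\Lambda$. Then $\pi$ is linear over a polynomial ring over $k$.
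\end{theorem}

With $\pi'=\pi$, this recovers \cite[Thm.~1.2]{DT}, without the bounds given there on the dimension and the number of variables. It also shows that, for lattices contained in $\bG(K)$, anisotropy over $K$ suffices in \cite[Thm.~1.6]{DT}, a possibility raised after that theorem.

Our representations are obtained by bending, in the sense of \cite{JM}, with transcendental parameters. Proving faithfulness by a leading coefficient goes back to Shalen \cite{Sha}. This method underlies \cite[Thm.~2.1]{DT} and \cite{DT2}, and Wise \cite{W1,W2} applied it to graphs of groups with the rank-one shears that we also use; see also Wu--Ye \cite{WY}. In \cite{DT,W1,W2}, a matrix entry detects the edge group inside each adjacent vertex group, so that every edge of a path raises the degree. This is impossible in Corollary~\ref{hilbert}, since such an entry on $\SL_n(\Z)$ would make the double along $B$ linear. The new point is to let certain pairs of consecutive edges raise the degree by only one, with a leading term of rank two. On the negative side, we add a comparison of weight filtrations to the arguments of \cite{TT,DT}.

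We make no claim about discreteness of the representations. Nor do we give a closed-form test for condition \eqref{rep}, which is essentially a question about algebraic groups (Remark~\ref{matching}).

\subsection*{Organization of the paper}
Section~\ref{s:bend} contains the combination theorem behind all the positive results. In Section~\ref{s:aniso} we prove Theorem~\ref{field} and collect facts about lattices. Section~\ref{s:cusp} proves sufficiency in Theorem~\ref{main}. Necessity, the corollaries, and the finite-index case are left to Section~\ref{s:neg}.

\section{Amalgamating along subgroups that are almost detected by matrix entries}\label{s:bend}

Let $k$ be a field of characteristic zero, and let $A,B$ be subgroups of $\GL_n(k)$ or algebraic $k$-subgroups of $\GL_n$. We write $\cN(A,B)$ for the set of $z\in\GL_n(k)$ such that $F(z)=F(1)$ for every $F\in k[\GL_n]$ that is left $A$-invariant and right $B$-invariant. This set can only shrink when $A$ and $B$ do. Given $\rho:\pi\to\GL_n(k)$ and $A,B<\pi$, we put $\cN_\rho(A,B)=\rho^{-1}\cN(\rho(A),\rho(B))$.

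Let $\pi$ be the fundamental group of a finite connected graph of groups, and let $T$ be its Bass--Serre tree \cite{Ser}, with a $\pi$-invariant orientation. Each edge then has a tail and a head. The stabilizers of a vertex $x$ and of an edge $e$ are denoted by $\Gamma_x$ and $\Lambda_e$.

\begin{theorem}\label{combination}
Let $\rho:\pi\to\GL_n(k)$ be injective on vertex groups, and let $\pi'<\pi$ be normal of finite index. Suppose that we are given, equivariantly in $e$, subgroups $\Lambda_e^+\supset\Lambda_e$ fixing the head of $e$, and that
\begin{enumerate}[\upshape(i)]
\item $\Gamma_x\cap\cN_\rho(\Lambda_e,\Lambda_e)\cap\pi'\Lambda_e\subset\Lambda_e^+$ for both endpoints $x$ of every edge $e$.
\end{enumerate}
Suppose also that whenever $\Lambda_e^+\neq\Lambda_e$, the tail $x$ of $e$ satisfies
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
\item $\Gamma_x\cap\cN_\rho(\Lambda_e^+,\Lambda_e)=\Lambda_e\neq\Gamma_x$;
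\item $\Lambda_e^+\cap\cN_\rho(\Lambda_f^+,\Lambda_e)\cap\pi'\Lambda_e=\Lambda_e$ for every edge $f\neq e$ at $x$.
\end{enumerate}
Then $\pi$ is linear over a polynomial ring in finitely many variables over $k$.
\end{theorem}

\begin{proof}
\emph{Step 1: kernels.} By a \emph{kernel} we mean a function on pairs of edges of $T$ that vanishes on the diagonal and has the form $\kappa(f,e)=\alpha_f(v_e)$, where $V$ is a finite-dimensional representation of $\pi$ over $k$ and the maps $e\mapsto v_e\in V$ and $e\mapsto\alpha_e\in V^*$ are equivariant.

Let $f,e$ be edges. Let $F:\pi\to k$ be left $\Lambda_f$-invariant and right $\Lambda_e$-invariant, and suppose that its right translates span a finite-dimensional space $V$. Put $v_{he}=F(\,\cdot\,h)$, let $\alpha_{gf}$ be evaluation at $g^{-1}$, and let $v$ and $\alpha$ vanish on the other orbits. Then
\[
\kappa(gf,he)=F(g^{-1}h)\qquad(g,h\in\pi),
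\]
and $\kappa$ vanishes outside $\pi f\times\pi e$. If $\pi f=\pi e$, we subtract a constant from $F$ so that $\kappa$ vanishes on the diagonal. We apply this construction to the following functions:
\begin{enumerate}[(a)]
\item $F=1$, when $\pi f\neq\pi e$;
\item for $f=e$, the homomorphism $\theta_e:\pi\to\Z$ that counts, with signs, the edges of $\pi e$ between a vertex and its translate (it does not depend on the vertex, and it kills every vertex group);
\item for $f=e$, the indicator function of $\pi\smallsetminus\pi'\Lambda_e$;
\item $F=\Phi\circ\rho$, where $\Phi\in k[\GL_n]$ is left $\rho(\Lambda_f^+)$-invariant and right $\rho(\Lambda_e)$-invariant;
\item the same with $\Lambda_f$ in place of $\Lambda_f^+$.
\end{enumerate}
We let $f$ and $e$ run over orbit representatives. In (d) and (e) we keep only finitely many $\Phi$, chosen to separate the same pairs of points as the whole family. This is possible because the functions $\Phi(z)-\Phi(z')$ generate a finitely generated ideal. Changing the representatives only translates $\Phi$. So if any kernel of the form (d) or (e) takes different values at two points of $\pi f\times\pi e$, then a retained kernel of the same form does too.

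Let $\cK$ be the span of the retained kernels, and $\cK_0$ the span of those of the forms (a), (b), and (d). Every $\kappa\in\cK_0$ satisfies $\kappa(gf,\cdot)=\kappa(f,\cdot)$ for all edges $f$ and all $g\in\Lambda_f^+$.

\emph{Step 2: null pairs.} All paths below are without backtracking. Call a path $(e,e')$ \emph{null} if $\kappa(e,e')=0$ for all $\kappa\in\cK$. In that case (a) gives $e'=\gamma e$ for some $\gamma\in\pi$. This element fixes the common vertex: otherwise it would move one endpoint of $e$ to the other, giving $\theta_e(\gamma)=\pm1$. By (c) and (e), we have $\gamma\in\pi'\Lambda_e\cap\cN_\rho(\Lambda_e,\Lambda_e)$. Hence $\gamma\in\Lambda_e^+\smallsetminus\Lambda_e$ by (i). A null pair therefore has the following properties.
\begin{enumerate}[(P1)]
\item The edges $e$ and $e'$ have the same head, and $\kappa(e,\cdot)=\kappa(e',\cdot)$ for $\kappa\in\cK_0$.
\item If $(f,e,e')$ is a path, then $\kappa(f,e)\neq\kappa(f,e')$ for some $\kappa\in\cK_0$.
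\item If $(e,e',f)$ is a path, then $\kappa(e',f)\neq0$ for some $\kappa\in\cK_0$.
\end{enumerate}
Property (P2) holds because $\gamma\notin\cN_\rho(\Lambda_f^+,\Lambda_e)$ by (iii). If (P3) failed, then (a), (b), and (d) would give $f=\gamma'e'$ with $\gamma'\in\cN_\rho(\Lambda_{e'}^+,\Lambda_{e'})$ fixing the tail of $e'$, contrary to (ii). By (P3), two null pairs in a path never overlap.

\emph{Step 3: bending.} Let $\kappa_1,\dots,\kappa_q$ be the retained kernels, given by data $(V_i,v^i,\alpha^i)$, and let $s_1,\dots,s_q,t$ be indeterminates. Let $\sigma$ be the representation of $\pi$ on $k^2\oplus\bigoplus_iV_i$, trivial on $k^2$. Put
\[
v_e=(1,0)\oplus\bigoplus_iv_e^i,\qquad \alpha_e=(0,1)\oplus\bigoplus_is_i\alpha_e^i,\qquad X_e=v_e\otimes\alpha_e.
\]
Then $v_e$ and $\alpha_e$ are nonzero, $\alpha_f(v_e)=\sum_is_i\kappa_i(f,e)$, and $X_e^2=0$. For vertices $x,y$, let $b(x,y)$ be the ordered product of the matrices $1\pm tX_e$ along the path from $x$ to $y$, the sign recording the direction in which $e$ is crossed. We have $b(x,y)b(y,z)=b(x,z)$ and $\sigma(g)b(x,y)\sigma(g)^{-1}=b(gx,gy)$. So for a base vertex $o$, the formula
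\[
\sigma_t(g)=b(o,go)\,\sigma(g)
\]
defines a representation over $k[s_1,\dots,s_q,t]$. We will show that $b(x,y)\neq1$ for $x\neq y$. An element of the kernel of $\rho\oplus\sigma\oplus\sigma_t$ then fixes $o$, and is therefore trivial.

\emph{Step 4: the leading coefficient.} Cut a nonempty path into \emph{blocks}: its null pairs, and the remaining single edges. A null pair has $X_eX_{e'}=0$, and its edges are crossed in opposite directions, so it contributes the factor $1\pm t(X_e-X_{e'})$. We claim that if the first and last blocks are single edges, then the degree in $t$ of the product equals the number $r$ of blocks.

Up to sign, the coefficient of $t^r$ is the nonzero matrix $v_{\mathrm{first}}\otimes\alpha_{\mathrm{last}}$ times a product of scalars
\[
S=\alpha_f\,(X_{a_1}-X_{a_1'})\cdots(X_{a_\ell}-X_{a_\ell'})\,v_{f'}\in k[s_1,\dots,s_q].
\]
Here $f$ and $f'$ are successive single edges, and the $(a_i,a_i')$ are the $\ell\geq0$ null pairs between them. If $\ell=0$, then $S\neq0$ because $(f,f')$ is not null. If $\ell\geq1$, specialize the $s_i$ so that $\kappa=\sum_is_i\kappa_i$ lies in $\cK_0$. By (P1), and with $a_0'=f$, the value of $S$ is
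\[
\kappa(a_\ell',f')\prod_{i=1}^{\ell}\big(\kappa(a_{i-1}',a_i)-\kappa(a_{i-1}',a_i')\big).
\]
By (P2) and (P3), each factor is a nonzero linear form on $\cK_0$. Hence $S\neq0$, and the claim follows.

Finally, take any nonempty path, from $x$ to $y$. At each end where it has a null pair, extend it by one edge; this is possible by (ii). Each of the $j\leq2$ added edges is a block by itself, so the extended product has degree at least $j+1$. If $b(x,y)$ were trivial, that degree would be at most $j$.
\end{proof}

\section{Amalgamating along anisotropic subgroups}\label{s:aniso}

Reductive groups need not be connected, and a reductive $k$-group is \emph{anisotropic} if it has no nontrivial $k$-cocharacter. We use the following theorem of Kempf \cite[\S4]{Kem}. Let a reductive $k$-group $\mathbf R$ act on an affine $k$-variety $Y$, let $y\in Y(k)$, and let $Z$ be a closed invariant $k$-subvariety meeting the closure of $\mathbf Ry$. Then $\lim_{t\to0}\mu(t)y$ exists and lies in $Z$ for some $k$-cocharacter $\mu$ of $\mathbf R$. Since invariant functions separate disjoint closed invariant sets, we obtain the following.

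\begin{lemma}\label{kempf}
Let $y,y'\in Y(k)$, with $\mathbf Ry'$ closed. If every function in $k[Y]^{\mathbf R}$ takes the same value at $y$ and $y'$, then $\lim_{t\to0}\mu(t)y\in\mathbf Ry'$ for some $k$-cocharacter $\mu$ of $\mathbf R$.\qed
\end{lemma}

\begin{lemma}\label{anisonull}
If $\bS<\bL<\GL_n$ are reductive $k$-groups and $\bS$ is anisotropic, then $\cN(\bS,\bL)\subset\bL$.
\end{lemma}

\begin{proof}
Let $\bS\times\bL$ act on $\GL_n$ on the two sides. The orbit of $1$ is $\bL$, which is closed. For $z\in\cN(\bS,\bL)$, Lemma~\ref{kempf} gives a cocharacter $\nu$ of $\bL$ such that $z\nu(t)^{-1}$ converges to a point of $\bL$. Convergence in $\GL_n$ forces $\nu$ to be trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
Apply Theorem~\ref{combination} with $\Lambda_e^+=\Lambda_e$ for all $e$. Condition (i) holds because $\cN(\bH,\bH)\subset\bH$ by Lemma~\ref{anisonull}, and the other conditions are vacuous.
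\end{proof}

Now let $\Gamma<\mathsf G$ be a superrigid lattice. We use the arithmeticity and superrigidity theorems of Margulis \cite{Mar}, Corlette \cite{Cor}, and Gromov--Schoen \cite{GS} in the following form; see also \cite[Ch.~16]{Mor} and \cite[\S3]{CST}.
\begin{itemize}
\item There are a simply connected, $\Q$-almost simple group $\bG$ and a morphism $\bG(\R)\to\mathsf G$, with compact kernel and open image, that identifies a neat arithmetic subgroup of $\bG(\Q)$ with a finite-index subgroup $\Gamma^\circ$ of $\Gamma$. The group $\Gamma^\circ$ is finitely generated and Zariski dense in $\bG$. If $\bG$ is $\Q$-isotropic, then $\dim\bG=\dim\mathsf G$.
\item Every complex representation of a finite-index subgroup of $\Gamma^\circ$ agrees, on a further finite-index subgroup, with an algebraic representation of $\bG$. Moreover, $\Gamma$ is not linear in positive characteristic.
\end{itemize}

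In particular, commensurations of $\Gamma$ induce $\Q$-automorphisms of $\bG$; this is how $\Gamma$ acts on parabolic $\Q$-subgroups. By neatness, every subgroup of $\Gamma^\circ$ has connected Zariski closure in $\bG$. Surjective $\Q$-morphisms take arithmetic subgroups to arithmetic subgroups \cite[Thm.~4.1]{PR}. So if $\rho:\Gamma\to\GL_n(\Q)$ is faithful and $\bL$ is the Zariski closure of its image, then $\bL^\circ$ is the image of $\bG$ under a $\Q$-isogeny, and $\rho(\Gamma)$ is commensurable with $\bL\cap\GL_n(\Z)$. In particular, $\rho(\Gamma)$ preserves a lattice in $\Q^n$.

An arithmetic subgroup of a $\Q$-group $\bH$ is cocompact in $\bH(\R)$ exactly when $\bH$ has no nontrivial $\Q$-cocharacter \cite{BHC,MT}. Since $\bG(\R)\to\mathsf G$ has compact kernel, a subgroup $\Lambda<\Gamma$ is therefore anisotropic exactly when $\Lambda\cap\Gamma^\circ$ is arithmetic in its Zariski closure in $\bG$ and this closure is reductive and $\Q$-anisotropic.

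\begin{lemma}\label{rational}
If the fundamental group $\pi$ of a finite graph of superrigid lattices has a complex representation that is injective on vertex groups, then it has such a representation over $\Q$.
\end{lemma}

\begin{proof}
The entries of the given representation $\sigma$ generate a finitely generated $\overline\Q$-algebra. A $\overline\Q$-homomorphism from this algebra to $\overline\Q$ specializes $\sigma$ to a representation $\sigma'$ over a number field. By superrigidity, the restriction of $\sigma$ to a vertex group $\Gamma$ is semisimple and has algebraic traces. So $\sigma$ and $\sigma'$ have the same character on $\Gamma$. If $\gamma\in\Gamma$ and $\sigma'(\gamma)=1$, then $\operatorname{tr}\big((\sigma(\gamma)-1)\sigma(\delta)\big)=0$ for all $\delta\in\Gamma$, and semisimplicity gives $\sigma(\gamma)=1$. Now restrict scalars to $\Q$.
\end{proof}

\begin{remark}\label{matching}
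Suppose that each vertex group $\Gamma_x$ is a torsion-free subgroup of $\bG_x(\Q)$, and that the group of each edge $e$ from $x$ to $y$ has connected Zariski closure $\bH_e$ in $\bG_x\times\bG_y$. By superrigidity, condition \eqref{rep} then says precisely that the $\bG_x$ have nontrivial algebraic representations whose restrictions to each $\bH_e$ are isomorphic. This is an algebraic analogue of Bergman's amalgamation problem for compact groups, for which see \cite{JKTY,Tho}.
\end{remark}

\section{Amalgamating along cusp subgroups}\label{s:cusp}

A cocharacter $\lambda$ of $\GL_n$ grades the standard module $V$ by weight spaces $V_j$. Let $\bP(\lambda)=\bZ(\lambda)\ltimes\bU(\lambda)$ be the stabilizer of the filtration $(V_{\geq j})_j$, where $\bZ(\lambda)$ is the centralizer of $\lambda$ and $\bU(\lambda)$ is the unipotent radical.

We will use two standard facts about a nonzero nilpotent matrix $E$. First, if $E$ lies in a semisimple Lie algebra over $\Q$, then it belongs to an $\mathfrak{sl}_2$-triple $(E,h,F)$ in that algebra, and $F$ is determined by $E$ and $h$ \cite[Ch.~III]{Jac}. Second, the filtration defined by the eigenspaces of $h$ depends only on $E$ \cite[\S1.6]{Del}. It is called the \emph{weight filtration} of $E$.

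Let $\bL<\GL_n$ be a $\Q$-group whose identity component is semisimple of $\Q$-rank one. The following facts come from the relative Bruhat decomposition \cite{BT}. Each proper parabolic $\Q$-subgroup of $\bL^\circ$ has the form $\bL^\circ\cap\bP(\lambda)$ for an injective $\Q$-cocharacter $\lambda$ of $\bL$. This $\lambda$ is unique up to conjugation by $\bN(\Q)$, where $\bN=\bL\cap\bU(\lambda)$, and it is conjugate to $\lambda^{-1}$. Two distinct proper parabolic $\Q$-subgroups are defined by $\lambda$ and $\lambda^{-1}$ for a suitable $\lambda$. It follows that the normalizer in $\bL(\Q)$ of the parabolic defined by $\lambda$ is $\bL(\Q)\cap\bP(\lambda)$.

Let $\bM$ consist of the elements of $\bL\cap\bZ(\lambda)$ with determinant $\pm1$ on every $V_j$. This group is reductive and $\Q$-anisotropic. The groups
\[
\bH=\bM\bN\qquad\text{and}\qquad\bH^+=\bM\,\bU(\lambda)
\]
depend only on the parabolic, and $\bL\cap\bH^+=\bH$. Looking at determinants on the graded pieces, we see that
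\begin{equation}\label{units}
\text{an element of $(\bL\cap\bZ(\lambda))\,\bU(\lambda)$ that preserves a lattice in $\Q^n$ lies in $\bH^+$.}
\end{equation}

\begin{lemma}\label{cuspnull}
With $k=\Q$, the following hold.
\begin{enumerate}[\upshape(a)]
\item $\cN(\bH,\bH)\subset(\bL\cap\bZ(\lambda))\,\bU(\lambda)$.
\item $\cN(\bH^+,\bH)\cap\bL\subset\bP(\lambda)$.
\item $\cN(\bS,\bH)\cap\bH^+\subset\bH$ if $\bS$ is an anisotropic reductive $\Q$-subgroup of $\bL$, or if $\bS$ is the group $\bH'^+$ attached to a different proper parabolic $\Q$-subgroup of $\bL^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m>0$ be the top weight of $\lambda$. The bottom weight is $-m$, and $V_m$ and $V_{-m}$ have the same dimension $d$.

(a) Let $w$ span the line $(\wedge^dV_m)^{\otimes2}$ in $W=(\wedge^dV)^{\otimes2}$. Then $\bH$ fixes $w$, and $\lambda(t)w\to0$ as $t\to0$. Any $\Q$-cocharacter $\mu$ of $\bL$ with $\mu(t)w\to0$ defines the same parabolic as $\lambda$. Indeed, otherwise we could choose $\lambda$ so that $\mu=a\lambda^{-i}a^{-1}$ with $i>0$ and $a\in\bU(\mu)$. We would then have
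\[
\lambda(t)^{-i}w=a^{-1}\big(\mu(t)a\mu(t)^{-1}\big)\mu(t)w\to0,
\]
which is false.

Let $\bL\times\bL$ act on $W\times\GL_n\times W$ by $(a,b)(w_1,z,w_2)=(aw_1,azb^{-1},bw_2)$. The orbit of $(0,1,0)$ is closed. If $\Phi$ is invariant, then $z\mapsto\Phi(w,z,w)$ is $\bH$-invariant on both sides, and its value at $1$ is $\Phi(\lambda(t)w,1,\lambda(t)w)=\Phi(0,1,0)$. So for $z\in\cN(\bH,\bH)$, Lemma~\ref{kempf} gives $\Q$-cocharacters $\mu,\nu$ of $\bL$ that contract $w$ to $0$ and satisfy $\lim\mu(t)z\nu(t)^{-1}\in\bL$.

By the first paragraph, $\mu=a\lambda^ia^{-1}$ and $\nu=b\lambda^jb^{-1}$ with $a,b\in\bN(\Q)$ and $i,j>0$. Thus $\lambda(t)^i(a^{-1}zb)\lambda(t)^{-j}$ tends to some $z_0\in\bL$, which satisfies $\lambda^iz_0=z_0\lambda^j$. Comparing weights gives $i=j$. Hence $z_0\in\bL\cap\bZ(\lambda)$ and $a^{-1}zb\in z_0\bU(\lambda)$.

(b) Let $\delta(z)$ be the determinant, in fixed bases, of the map $V_m\to V/V_{>-m}$ induced by $z$. Then $\delta^2$ is $\bH^+$-invariant on both sides, and $\delta(1)=0$. If $z\in\bL(\Q)\smallsetminus\bP(\lambda)$, choose $\lambda$ so that $\lambda^{-1}$ defines the $z$-conjugate of our parabolic. Then $zV_m=V_{-m}$, so $\delta(z)\neq0$.

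(c) For anisotropic $\bS$, Lemma~\ref{anisonull} gives $\cN(\bS,\bH)\subset\bL$, which suffices. In the other case, choose $\lambda$ so that $\bS=\bM\,\bU(\lambda^{-1})$. It is enough to separate a given $u\in\bU(\lambda)(\Q)\smallsetminus\bN$ from $1$ by a function with the required invariance.

The variety $\bU(\lambda)/\bN$ is affine, and $\bM$ acts on it by conjugation, fixing the base point. As $\bM$ is anisotropic, Lemma~\ref{kempf} gives an $\bM$-invariant regular function $\varphi$ with $\varphi(u\bN)\neq\varphi(\bN)$. The open cell $\bU(\lambda^{-1})\times\bZ(\lambda)\times\bU(\lambda)$ of $\GL_n$ is the set where
\[
\Delta(z)=\prod_j\det\big(V_{\geq j}\xrightarrow{\ z\ }V/V_{<j}\cong V_{\geq j}\big)
\]
does not vanish. Let $u^+(z)$ be the last coordinate of a point $z$ of this cell. For large $N$, the function $F(z)=\Delta(z)^{2N}\varphi(u^+(z)\bN)$ is regular on $\GL_n$. It is left $\bS$-invariant and right $\bH$-invariant. Since $\Delta(u)=\Delta(1)=1$, we have $F(u)\neq F(1)$.
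\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
By Lemma~\ref{rational}, there is a representation $\rho:\pi\to\GL_n(\Q)$ that is injective on vertex groups. Let $\bL_x$ be the Zariski closure of $\rho(\Gamma_x)$. By \eqref{units}, the cusp subgroups of $\Gamma_x$ are the groups $\Gamma_x\cap\rho^{-1}(\bH)$, with $\bH<\bL_x$ as above.

Orient each edge of type C away from its end of smaller dimension. For such an edge $e$, from $x$ to $y$, let $\lambda_e,\bN_e,\bH_e,\bH_e^+$ be attached to its cusp in $\bL_x$, and put
\[
\Lambda_e^+=\Gamma_y\cap\rho^{-1}(\bH_e^+).
\]
Orient the other edges in any invariant way, and put $\Lambda_e^+=\Lambda_e$ for them.

For each endpoint $z$ of each edge $e$, we define a subgroup $\Lambda_{e,z}$ of $\Gamma_z$. In type C it is $\Gamma_z\cap\rho^{-1}(\bH_e)$. In type B it is the cusp subgroup containing $\Lambda_e$. In type A it is the preimage in $\Gamma_z$ of the Zariski closure of $\rho(\Lambda_e)$. In each case it contains $\Lambda_e$ with finite index, because $\rho(\Lambda_e)$ is arithmetic in the algebraic group concerned and $\rho(\Gamma_z)$ preserves a lattice. By condition \eqref{sep}, there is a finite-index normal subgroup $\pi'<\pi$ such that
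\begin{equation}\label{finite}
\Lambda_{e,z}\cap\pi'\Lambda_e=\Lambda_e\qquad\text{for all $e$ and $z$.}
\end{equation}
We check the hypotheses of Theorem~\ref{combination}.

The set $\Gamma_z\cap\cN_\rho(\Lambda_e,\Lambda_e)$ lies in $\Lambda_{e,z}$ in type A, by Lemma~\ref{anisonull}. The same holds in type B and at the tail of an edge of type C, by Lemma~\ref{cuspnull}(b). At the head of an edge of type C, the set lies in $\Lambda_e^+$, by Lemma~\ref{cuspnull}(a) and \eqref{units}. Together with \eqref{finite}, this gives (i). Lemma~\ref{cuspnull}(b) also gives (ii), since in type C the group $\Lambda_e$ is a full cusp subgroup at the tail.

For (iii), let $e$ have type C and tail $x$, and let $f\neq e$ be an edge at $x$. By Lemma~\ref{cuspnull}(c) and \eqref{finite}, it suffices to place $\rho(\Lambda_f^+)$ in a group $\bS$ as in that lemma. If $f$ has type A, we take the Zariski closure of $\rho(\Lambda_f)$.

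Otherwise, we claim that $\rho(\Lambda_f^+)$ lies in the group $\bH'^+$ of some proper parabolic $\Q$-subgroup of $\bL_x^\circ$. This is clear unless $f$ has type C and head $x$. In that case, let $E$ be a nonzero rational element of the Lie algebra of $\bN_f$. The group $\bN_f$ lies in the Zariski closure of $\rho(\Lambda_f)$, so we may complete $E$ to an $\mathfrak{sl}_2$-triple at either end of $f$. At the tail, only one parabolic $\Q$-subgroup has $E$ in its nilradical, so the stabilizer of the weight filtration of $E$ is $\bP(\lambda_f)$. Working at the head, we see that this stabilizer is also $\bP(\lambda')$ for a $\Q$-cocharacter $\lambda'$ of $\bL_x$. Hence $\Lambda_f^+$ lies in a cusp subgroup of $\Gamma_x$, and the claim follows.

It remains to see that this parabolic is not the one attached to $e$. If it were, then $\Lambda_f\subset\Lambda_e$, and tautness would give $f=ge$ for some $g\in\pi$. The ends of $e$ have different dimensions, so $g\in\Gamma_x$. From $g\Lambda_eg^{-1}\subset\Lambda_e$ we get $g\bN_eg^{-1}\subset\bH_e$, so $g$ cannot take the parabolic to an opposite one. Thus $g$ normalizes it, $g\in\Lambda_e$, and $f=e$, a contradiction.

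Theorem~\ref{combination} now applies, and polynomial rings over $\Q$ in finitely many variables embed in $\R$.
\end{proof}

\section{Amalgamating along other subgroups}\label{s:neg}

Let $\pi$ be the fundamental group of a finite connected graph of superrigid lattices, and assume that $\pi$ is linear. The characteristic must be zero, and $\pi$ is finitely generated, so $\pi$ has a faithful complex representation. Let $\rho:\pi\to\GL_n(\C)$ be its direct sum with a rational representation $\rho^0$ given by Lemma~\ref{rational}.

After shrinking $\Gamma_x^\circ$, we may assume that $\rho$ agrees on $\Gamma_x^\circ$ with an algebraic representation $\rho_x$ of $\bG_x$. The summand $\rho_x^0$ coming from $\rho^0$ is defined over $\Q$ and has finite kernel. We use $d\rho_x$ to regard the rational Lie algebra $\fg_x$ of $\bG_x$ as a $\Q$-subalgebra of $\mathfrak{gl}_n(\C)$. Since $\fg_x$ is simple, it is generated by the positive and negative weight spaces of any nontrivial $\Q$-cocharacter.

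\begin{lemma}\label{separable}
If all edge groups at $x$ have infinite index in $\Gamma_x$, then $\Gamma_x$ is separable in $\pi$.
\end{lemma}

\begin{proof}
The intersection of a finitely generated linear group with an algebraic subgroup is separable \cite[Lemme principal]{Ber}. So it suffices to show that $g\in\Gamma_x$ whenever $\rho(g)$ lies in the Zariski closure of $\rho(\Gamma_x)$. Multiplying $g$ by an element of $\Gamma_x$, we may assume that $\rho(g)=\rho_x(a)$ with $a\in\bG_x(\C)$. The matrix $\rho_x^0(a)=\rho^0(g)$ is rational, so conjugation by $a$ is a $\Q$-automorphism of $\bG_x$ and commensurates $\Gamma_x^\circ$. As $\rho$ is faithful, $g$ commensurates $\Gamma_x$. A finite-index subgroup of $\Gamma_x$ then fixes the path from $x$ to $gx$, which forces $gx=x$.
\end{proof}

Fix an edge $e$ of $T$, with endpoints $x$ and $y$. In this section, $\bH$ denotes the identity component of the Zariski closure of $\Lambda_e\cap\Gamma_x^\circ\cap\Gamma_y^\circ$, embedded diagonally in $\bG_x\times\bG_y$. The representations $\rho_x$ and $\rho_y$ agree on $\bH$. Hence the projections of $\bH$ onto its images $\bH_x<\bG_x$ and $\bH_y<\bG_y$ are $\Q$-isogenies, and these images have the same rational Lie algebra $\fh\subset\fg_x\cap\fg_y$. The next lemma adapts the argument used for doubles in \cite{TT}.

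\begin{lemma}\label{arithmetic}
The group $\Lambda_e$ is commensurable with $\Gamma_x^\circ\cap\bH_x$, and it contains no nonzero power of an element of $\Gamma_x^\circ\smallsetminus\bH_x$. The same holds at $y$. In particular, any $a\in\Gamma_x^\circ\smallsetminus\bH_x$ and $b\in\Gamma_y^\circ\smallsetminus\bH_y$ generate a free group of rank two.
\end{lemma}

\begin{proof}
If $(a,b)$ lies in the arithmetic group $\bH\cap(\Gamma_x^\circ\times\Gamma_y^\circ)$, then $\rho(a)=\rho(b)$, so $a=b\in\Lambda_e$. This group projects to an arithmetic subgroup of $\bH_x$, which proves the commensurability. By neatness, an element of $\Gamma_x^\circ$ with a nonzero power in $\bH_x$ lies in $\bH_x$. The last assertion follows from normal forms in $\langle\Gamma_x,\Gamma_y\rangle=\Gamma_x\ast_{\Lambda_e}\Gamma_y$.
\end{proof}

Arithmetic subgroups of unipotent $\Q$-groups are Zariski dense, and unipotent groups are nilpotent. We therefore obtain the following version of the obstruction in \cite[\S5]{DT}.
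\begin{itemize}
\item[$(\ast)$] If unipotent $\Q$-subgroups of $\bG_x$ and of $\bG_y$ map into a common unipotent subgroup of $\GL_n(\C)$, then one of their two Lie algebras lies in $\fh$.
\end{itemize}

For a nonzero nilpotent $E\in\fh$, let $U(E)<\GL_n(\C)$ be the unipotent radical of the stabilizer of its weight filtration. Put $\fu_x(E)=\fg_x\cap\operatorname{Lie}U(E)$, and similarly for $y$. This is the sum of the positive eigenspaces of $\operatorname{ad}h_x$ on $\fg_x$, for any $\mathfrak{sl}_2$-triple $(E,h_x,F_x)$ in $\fg_x$.

\begin{lemma}\label{graded}
If $\fu_x(E)\subset\fh$, then $\fg_x\subset c\,\fg_yc^{-1}$ for some $c\in U(E)$.
\end{lemma}

\begin{proof}
Choose triples $(E,h_x,F_x)$ in $\fg_x$ and $(E,h_y,F_y)$ in $\fg_y$. The gradings defined by $h_x$ and $h_y$ split the same filtration, so $ch_yc^{-1}=h_x$ for some $c\in U(E)$. The $\Q$-algebra $\fg'=c\,\fg_yc^{-1}$ contains $h_x$, and is therefore graded by the integer eigenvalues of $\operatorname{ad}h_x$.

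If $X\in\fu_x(E)$ has degree $j$, then $cXc^{-1}\in\fg'$ is the sum of $X$ and terms of higher degree. Hence $\fu_x(E)\subset\fg'$. Also $cEc^{-1}$ has degree $2$, so it equals $E$. It follows that $F_x=cF_yc^{-1}\in\fg'$. Applying powers of $\operatorname{ad}F_x$ to $\fu_x(E)$, we find that $\fg'$ contains the negative eigenspaces of $\fg_x$ as well. So it contains $\fg_x$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Condition \eqref{rep} has been established. By Lemma~\ref{separable}, each $\Lambda_e=\Gamma_x\cap\Gamma_y$ is separable in $\pi$, which gives \eqref{sep}. To prove \eqref{types}, label the ends of $e$ so that $\dim\fg_x\leq\dim\fg_y$. By Lemma~\ref{arithmetic} and the assumption on indices, $\fh\neq\fg_x$.

\emph{Step 1: $\bH$ has no nontrivial $\Q$-cocharacter.} Suppose it has one, and use superscripts $\pm$ for the sums of positive and negative weight spaces. By $(\ast)$, for each sign, $\fh^\pm$ equals $\fg_x^\pm$ or $\fg_y^\pm$. We have $\dim\fg_z^+=\dim\fg_z^-$ for $z=x,y$. If $z$ is an end at which this number is least, then $\fh^\pm=\fg_z^\pm$ for both signs. So $\fh=\fg_z$, and $\Lambda_e$ has finite index in $\Gamma_z$, a contradiction.

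If $\bH$ is reductive, it follows that $e$ has type A. Assume from now on that it is not, and let $\fn\neq0$ be the Lie algebra of its unipotent radical. The reductive quotient of $\bH$ is anisotropic, so this radical contains every unipotent $\Q$-subgroup of $\bH$.

\emph{Step 2: $\fu_x(E)\subset\fn$ for every nonzero $E\in\fn$.} By $(\ast)$, one of $\fu_x(E)$ and $\fu_y(E)$ lies in $\fh$, and hence in $\fn$. Suppose that $\fu_y(E)$ does. Then $\fu_y(E)\subset\fu_x(E)$. Lemma~\ref{graded}, with $x$ and $y$ exchanged, and our choice of labels give $\fg_y=c\,\fg_xc^{-1}$ for some $c\in U(E)$. So $\fu_x(E)$ and $\fu_y(E)$ have the same dimension, and they coincide.

\emph{Step 3: $\Lambda_e$ lies in a cusp subgroup of $\Gamma_x$.} By Step 2, $\fn$ contains a root space $\fg_\beta$ for some maximal $\Q$-split torus of $\bG_x$. A nonzero element of $\fg_\beta$ belongs to an $\mathfrak{sl}_2$-triple whose neutral element is the coroot of $\beta$. Step 2, applied to that element, shows that $\fn$ contains $\fg_\alpha$ for every root $\alpha$ at an acute angle to $\beta$.

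The relative root system is irreducible. If its rank were at least two, then $\beta$ would lie in a plane meeting it in an irreducible system of rank two. Consecutive root rays in that plane make acute angles, so by iterating we would reach $\fg_{-\beta}\subset\fn$. This is impossible, since $\fn$ is nilpotent.

Thus $\bG_x$ has $\Q$-rank one. Fix a nonzero $E\in\fn$. Then $\fu_x(E)$ is the Lie algebra of a maximal unipotent $\Q$-subgroup, so it equals $\fn$. The group $\Lambda_e$ normalizes $\bH_x$, and hence $\fn$. It therefore lies in the cusp subgroup $\Pi<\Gamma_x$ of the parabolic with nilradical $\fn$. Each element of $\Pi$ takes $h_x$ to a conjugate under $\exp\fn$, so $\rho(\Pi)$ normalizes $U(E)$.

\emph{Step 4: if $\dim\fg_x<\dim\fg_y$, then $e$ has type C.} By Lemma~\ref{graded}, $\fu_y(E)\not\subset\fh$. So there is $b\in\Gamma_y^\circ\smallsetminus\bH_y$ with $\rho(b)\in U(E)$. If there were $p\in\Pi\smallsetminus\Lambda_e$, then $b$ and $pbp^{-1}$ would generate a free group of rank two, by Lemma~\ref{arithmetic} and normal forms. But both map into $U(E)$. Hence $\Lambda_e=\Pi$. Both $\bG_x$ and $\bG_y$ are $\Q$-isotropic, so their dimensions are those of the vertices.

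\emph{Step 5: if $\dim\fg_x=\dim\fg_y$, then $e$ has type B.} By symmetry, it suffices to show that $\Lambda_e$ has finite index in $\Pi$. Lemma~\ref{graded} gives $\fg_x=c\,\fg_yc^{-1}$ with $c\in U(E)$. As the groups are simply connected, there is a $\Q$-isomorphism $\iota:\bG_x\to\bG_y$ with $\rho_y\circ\iota=c^{-1}\rho_xc$. The group
\[
\Pi'=\{p\in\Pi\cap\Gamma_x^\circ:\iota(p)\in\Gamma_y^\circ\}
\]
has finite index in $\Pi$. For $p\in\Pi'$, we have $\rho(\iota(p))=c^{-1}\rho(p)c\in U(E)\rho(p)$, so $\langle p,\iota(p)\rangle$ is solvable. By Lemma~\ref{arithmetic}, $p$ lies in $\bH_x$ or in $\iota^{-1}(\bH_y)$. A group is not the union of two proper subgroups, so $\Pi'$ lies in one of these two groups. Its Zariski closure is then connected, has dimension at most $\dim\bH_x$, and contains $\bH_x$. Hence $\Pi'\subset\bH_x$, and Lemma~\ref{arithmetic} completes the proof.
\end{proof}

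\begin{proof}[Proof of Corollary~\ref{cocompact}]
Part (a) follows from Lemma~\ref{arithmetic}, Step 1 above, and the compactness criterion recalled in Section~\ref{s:aniso}. For (b), the retraction $\Gamma\ast_\Lambda\Gamma\to\Gamma$ shows that \eqref{rep} holds and that \eqref{sep} is equivalent to separability of $\Lambda$ in $\Gamma$. The two ends have the same dimension, so type C does not occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hilbert}]
The group $\SL_2(\mathcal O_K)$ is a superrigid lattice in a Lie group of dimension $3d<n^2-1$, and $B$ is a cusp subgroup of it. So the edge of the first amalgam has type C. The natural map to $\SL_n(\Z)$ gives \eqref{rep}. It also gives \eqref{sep}, because $B$ is the intersection of $\SL_n(\Z)$ with an algebraic subgroup.

In the other amalgams, the edge group contains a nontrivial unipotent element, which excludes type A. The lattice $\SL_n(\Z)$ has no cusp subgroups, and $B'$ is not a cusp subgroup of $\SL_2(\mathcal O_K)$. This excludes types B and C.
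\end{proof}

We end with the amalgams that Theorem~\ref{main} does not cover.

\begin{proposition}\label{finiteindex}
Let $\pi=\Gamma_x\ast_\Lambda\Gamma_y$ be an amalgam of superrigid lattices, where $\Lambda$ is proper in both factors and has finite index in $\Gamma_x$.
\begin{enumerate}[\upshape(a)]
\item If $[\Gamma_y:\Lambda]=\infty$, then $\pi$ is linear if and only if \eqref{rep} and \eqref{sep} hold and $\Gamma_x$ is a cocompact lattice.
\item If $[\Gamma_y:\Lambda]<\infty$, let $C$ be the group of elements of $\pi$ that centralize a finite-index subgroup of $\Lambda$. Then $\pi$ is linear if and only if \eqref{rep} holds and either $C$ is finite or some finite-index subgroup of $\Lambda$ is normal in $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that the conditions hold, and take a rational representation from Lemma~\ref{rational}. The image of $\Lambda$ is arithmetic in its Zariski closure, which is semisimple and $\Q$-anisotropic. Choose $\pi'$ as in \eqref{finite} and apply Theorem~\ref{field}.

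Conversely, let $\pi$ be linear. By Lemma~\ref{separable}, the group $\bigcap_{g\in\Gamma_x}g\Gamma_yg^{-1}$ is separable. It has finite index in $\Lambda$, so $\Lambda$ is separable. We have $\bH\cong\bG_x$ and $\fh\neq\fg_y$. Since $\fh$ is semisimple, the dimension count of Step 1 shows that $\fg_y^+\not\subset\fh$ for every nontrivial $\Q$-cocharacter of $\bH$. Suppose that such a cocharacter $\lambda$ exists, and pick $g\in\Gamma_x\smallsetminus\Lambda$. Using $\lambda$ and its conjugate by $g^{-1}$, we find $b,b'\in\Gamma_y^\circ\smallsetminus\bH_y$ such that $b$ and $gb'g^{-1}$ both map into $\bU(\rho_x\circ\lambda)$. These two elements generate a free group of rank two, a contradiction. So $\bG_x$ is anisotropic, and $\Gamma_x$ is cocompact.

(b) The group $\pi$ commensurates $\Lambda$, and $C$ is the kernel of the resulting action on $\fg_x$. If $C$ is finite, it fixes a vertex, so the sum of this action and a representation as in \eqref{rep} is faithful. If a finite-index subgroup $\Lambda_0<\Lambda$ is normal in $\pi$, we add instead a faithful representation of the virtually free group $\pi/\Lambda_0$.

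Conversely, let $\pi$ be linear and $C$ infinite. The vertex stabilizers in $C$ are finite of bounded order, so $C$ contains a hyperbolic isometry of $T$. As $C$ is normal and $T$ is minimal, the axes of such elements span $T$, and so does the orbit $Cx$. By Zariski density, $\rho(C)$ centralizes $\rho_x(\bG_x)$. Hence $\Gamma_x^\circ$ commutes with $C$ and fixes $Cx$ pointwise. The kernel of the action on $T$ is therefore a finite-index subgroup of $\Lambda$ that is normal in $\pi$.
\end{proof}

\end{document}
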